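\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Hom}{\textup{Hom}}
\newcommand{\StMod}{\textup{StMod}}
\newcommand{\stmod}{\textup{stmod}}
\newcommand{\Tate}{\widehat{H}}
\newcommand{\sgn}{\textup{sg}}
\newcommand{\tr}{\textup{tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[The strong generating hypothesis and the $p$-rank]
{The strong generating hypothesis and the $p$-rank of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strong ghost is a map of $kG$-modules that induces zero on the Tate cohomology
of every subgroup of $G$. We bound the nilpotency index of the ideal of strong
ghosts for every finite group $G$ of $p$-rank $r$. The index is at least
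$r(p-1)-\lfloor (p-1)/2\rfloor$, and this is best possible for all $p$ and $r$.
It is at most $c(r)p$, whatever the order of $G$. One can take $c(r)=2r^3$ when
$p>2r^4$, and $c(r)=r$ when the Sylow $p$-subgroups are abelian.
\end{abstract}

\maketitle

\section{Introduction}

Freyd's generating hypothesis (GH) \cite{freyd} asserts that stable homotopy
groups detect maps between finite spectra. Its analogue for a finite group $G$
and a field $k$ of characteristic $p$ asks whether Tate cohomology detects maps
in the stable module category. Benson, Chebolu, Christensen and Min\'a\v{c}
\cite{BCCM} proved that among non-trivial $p$-groups this happens only for $C_2$
and $C_3$. Their theorem has been refined in two ways. One may ask how long a
non-trivial composite of undetected maps can be \cite{CCM-ghosts,CW1}. One may
also test maps on the cohomology of all subgroups at once. Carlson, Chebolu and
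Min\'a\v{c} \cite{CCM-strong} showed that the resulting \emph{strong} GH holds
exactly when the Sylow $p$-subgroup is $C_2$, $C_3$ or $C_4$. This paper measures
the failure of the strong GH for an arbitrary finite group.

We write $\StMod(kG)$ for the category of $kG$-modules modulo the maps that
factor through a projective, and $\stmod(kG)$ for its finite-dimensional
version. A map is a \emph{ghost} if it induces zero on $\Tate^*(G,-)$, and a
\emph{strong ghost} if it induces zero on $\Tate^*(H,-)$ for every $H\le G$.
Following Christensen and Wang \cite{CW2}, the \emph{strong ghost number}
$\sgn(kG)$ is the least $m$ such that every composite of $m$ strong ghosts in
$\stmod(kG)$ is trivial. Thus the strong GH says that $\sgn(kG)=1$.

Christensen and Wang computed this number for cyclic $p$-groups, where it never
exceeds $\lceil (p+1)/2\rceil$, and showed that it is $2$ or $3$ for dihedral
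$2$-groups. The general upper bound in the literature comes from the Loewy length
of the group algebra of a Sylow subgroup \cite{CCM-ghosts}, which is at least the
exponent of that subgroup. We show that only the prime and the $p$-rank matter
for the boundedness of $\sgn(kG)$. Recall that the \emph{$p$-rank} is the largest
$r$ such that $C_p^r$ embeds in $G$.

\begin{thm}\label{thm:main}
Let $G$ be a finite group of $p$-rank $r\ge1$, let $P$ be a Sylow $p$-subgroup,
and let $k$ be a field of characteristic $p$.
\begin{enumerate}
\item $\sgn(kG)\ge r(p-1)-\lfloor (p-1)/2\rfloor$, with equality if $P$ is
elementary abelian.
\item If the elements of $P$ of order $p$ \textup{(}of order at most $4$ if
$p=2$\textup{)} are central in $P$, then $\sgn(kG)\le rp$.
\item If $p>2r^4$, then $\sgn(kG)\le 2r^3p$.
\item In all cases $\sgn(kG)\le p^{6r^2}$.
\end{enumerate}
In particular, with $c(r)=(2r^4)^{6r^2}$, every finite group of $p$-rank $r$
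satisfies
\[ \tfrac12 r(p-1)\ \le\ \sgn(kG)\ \le\ c(r)\,p . \]
\end{thm}

So for each fixed rank the strong ghost number has the exact order of magnitude
$p$, uniformly in the group. The ordinary ghost number behaves quite differently:
for a group of order $p^a$ it is at least $(a-1)(p-1)+1$ \cite{CW1}. The theorem
does not give the exact value of $\sgn(kG)$ in general, and we do not know whether
a bound polynomial in $r$, as in (3), holds for small primes.

Here is the plan of the proof. For the lower bound we take the chain of ghosts
used for abelian groups in \cite{CCM-ghosts,CW1} and place it along a shifted
cyclic subgroup which no proper subgroup can see. A trace argument shows that
this is optimal. For the upper bounds we exhibit $k$ as a retract of a short
complex of permutation modules with small stabilisers. The use of such retracts
goes back to Carlson \cite{carlson}; the point here is to control their length.
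For (2) the complex is built from cohomological parameters, as in \cite{BC}. For
(4) we apply tensor induction from a subgroup of bounded index, much as Symonds
\cite{symonds} uses the Evens norm to bound the cohomology of groups of given
rank. This costs a power of $p$, so (3) needs a different construction. There we
use the cochains on $P$ which are polynomials of low degree along the subgroup
generated by the elements of order $p$. The comparison with Lie algebra
cohomology that this requires is the one behind May's spectral sequence
\cite{may}.

The last section lists some conditions equivalent to boundedness of the rank.

Throughout, $J(kS)$ is the radical of the group algebra of a $p$-group $S$, and
$t(S)$ is its nilpotency index. The subgroups $\Omega_1(S)$ and $\mho_1(S)$ are
generated by the elements of order $p$ and by the $p$th powers, respectively.
Tensor products are over $k$, with the diagonal action.

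\section{Proof of the main theorem}

We shall use two facts from \cite[\S2]{CCM-strong}. Induction from a subgroup
preserves strong ghosts, by the Mackey formula, and it is faithful because a map
is a retract of the restriction of its induction. Restriction to a Sylow subgroup
is also faithful and preserves strong ghosts. Hence
\begin{equation}\label{eq:sub}
\sgn(kH)\le\sgn(kG)=\sgn(kP)\qquad\text{for all }H\le G.
\end{equation}
We therefore begin with an elementary abelian group
$E=\langle g_1,\dots,g_r\rangle$ of rank $r$. Put $x_i=g_i-1$ and
$\nu=r(p-1)-\lfloor(p-1)/2\rfloor$.

\begin{lemma}\label{lem:lower}
There is a non-trivial composite of $\nu-1$ strong ghosts in $\stmod(kE)$.
\end{lemma}

\begin{proof}
Let $K$ be a finite separable extension of $k$ containing elements
$\lambda_1,\dots,\lambda_r$ that are linearly independent over $\F_p$. Set
$\alpha=\sum\lambda_ix_i$, $a=\lfloor p/2\rfloor$ and $M=KE/(\alpha^a)$. Any
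elements of $J=J(KE)$ that give a basis of $J/J^2$ are generators of $KE$ as a
truncated polynomial algebra. If $h_1,\dots,h_s$ is a basis of a proper subgroup
$H$, then $\alpha,h_1-1,\dots,h_s-1$ are independent modulo $J^2$, by the choice
of the $\lambda_i$. So $M$ is free over $KH$. Multiplication by an element of $J$
is a ghost by \cite[Lemma~2.2]{BCCM}, and hence a strong ghost on $M$.

Multiplication by $\theta=\alpha^{a-1}x_2^{p-1}\cdots x_r^{p-1}$ is a non-zero
endomorphism of $M$, and it is a composite of $a-1+(r-1)(p-1)=\nu-1$ strong
ghosts. Every homomorphism $M\to KE$ has image in
$(\alpha^{p-a})\subseteq(\alpha^a)$. So no non-zero endomorphism of $M$ factors
through the projective cover $KE\to M$, and $\theta$ is stably non-trivial.

Now regard $M$ as a $kE$-module. The factors of $\theta$ are still strong ghosts.
By separability $\theta$ is a retract of $K\otimes_k\theta$, so it remains stably
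non-trivial.
\end{proof}

The next lemma is needed only for the case of equality in
Theorem~\ref{thm:main}(1). For $p=2$ it is in \cite{CCM-ghosts}. The first half of
its proof is an explicit form of Tate duality.

\begin{lemma}\label{lem:sharp}
Every composite of $\nu$ ghosts in $\stmod(kE)$ is trivial.
\end{lemma}

\begin{proof}
Write $A=kE=Q/I$, where $Q=k[x_1,\dots,x_r]$ and $I=(x_1^p,\dots,x_r^p)$, and let
$\m=(x_1,\dots,x_r)\subset Q$. Let $\lambda\colon A\to k$ be the coefficient of
$(x_1\cdots x_r)^{p-1}$. Suppose that $f\colon M\to M'$ is a non-trivial composite
of $\nu$ ghosts, between modules without projective summands. Lift each ghost to
a chain map between minimal complete resolutions. The socle of such a resolution
has zero differential and computes Tate cohomology. So these chain maps, like the
differentials $d$, are given by matrices with entries in $J(A)$.

Let $T$ and $T'$ be the resolutions of $M$ and $M'$, and let $u\colon T_0\to M'$
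be the composite of $T_0\to M$ with $f$. For each $j$, the pairing
\[ \Hom_A(T_j,M')\times\Hom_A(M',T_j)\to k,\qquad (u',v)\mapsto\lambda(\tr(vu')) \]
is perfect, and precomposition with $d$ is adjoint to postcomposition with $d$.
Since $f$ is stably non-trivial, $u$ does not factor through
$d_0\colon T_0\to T_{-1}$. So there is a map $v\colon M'\to T_0$ with $d_0v=0$ and
$\lambda(\tr(vu))\ne0$. Lift $v\colon M'\to\ker d_0$ to maps $T'_j\to T_{j+1}$
commuting with $d$, and compose them with the lifts of the ghosts. This gives maps
$F_j\colon T_j\to T_{j+1}$ with $d_1F_0=vu$. In particular $\tr(d_1F_0)\ne0$.

Lift the matrices of the differentials and of the $\nu+1$ factors of $F$ to $Q$,
and keep the same names. Now $d$ has entries in $\m$ and $F$ has entries in
$\m^\nu$. The square of $d$, and the commutator of $d$ with each factor of $F$,
have entries in $I\subseteq\m^p$. Hence $F_0d_1-d_2F_1$ has entries in
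$\m^{p+\nu-1}$, and
\[ (d_1F_0)^2=d_1d_2F_1F_0+d_1(F_0d_1-d_2F_1)F_0 \]
has entries in $\m^{p+2\nu}$. Extend the $\m$-adic valuation to an algebraic
closure of the fraction field of $Q$. The eigenvalues of $d_1F_0$, and so also its
trace, have valuation at least $\nu+p/2>r(p-1)$. The trace therefore vanishes in
$A$, a contradiction.
\end{proof}

We turn to the upper bounds. An object of $\StMod(kG)$ has \emph{length at most
$1$} if it is a retract of a direct sum of modules $\Omega^i(k{\uparrow}_H^G)$,
with $i\in\Z$ and $H\le G$. It has \emph{length at most $a+b$} if it is a retract
of the middle term of a triangle whose end terms have lengths at most $a$ and $b$.
A strong ghost vanishes on every map from an object of length at most $1$. By the
ghost lemma \cite[Thm.~3.5]{christensen}, every composite of $m$ strong ghosts out
of an object of length at most $m$ is trivial. We view bounded complexes as
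objects of the stable category through the usual exact functor from the derived
category \cite{rickard}.

Call a normal subgroup $N$ of a $p$-group $P$ \emph{$\ell$-good} if there is a
complex $X_\ell\to\dots\to X_0$ of finitely generated free $k(P/N)$-modules such
that $k$ is a retract of $X$ in the derived category of $kP$.

\begin{prop}\label{prop:filter}
If $N\ne1$ is $\ell$-good in $P$, then every $kP$-module has length at most
$\ell+t(N)-1$.
\end{prop}

\begin{proof}
A module $M$ is a retract of $M\otimes X$. Put $t=t(N)$, and let $M^a$ be the
$kP$-submodule $J(kN)^aM$, with $M^a=M$ for $a\le0$. Filter $M\otimes X$ by the
subcomplexes
\[ F^s=\bigoplus_i M^{s+i}\otimes X_i . \]
Then $F^{-\ell}=M\otimes X$, and the differential carries $F^s$ into $F^{s+1}$. So
$F^s/F^{s+1}$ has zero differential. Its terms are tensor products of
$k(P/N)$-modules with free $k(P/N)$-modules, so they are sums of copies of
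$k{\uparrow}_N^P$. Hence $(M\otimes X)/F^{t-1}$ has length at most $\ell+t-1$.

The inclusion of $F^{t-1}=M^{t-1}\otimes X_0$ in $M\otimes X$ factors through
$M^{t-1}\otimes X_0\to M\otimes X_0$. This last map is a sum of maps induced from
the inclusion of $kN$-modules $M^{t-1}\to M$. Since $J(kN)^{t-1}$ is the socle of
$kN$, that inclusion factors through a free $kN$-submodule of $M$. So
$F^{t-1}\to M\otimes X$ is stably trivial, and $M\otimes X$ is a retract of
$(M\otimes X)/F^{t-1}$.
\end{proof}

Good subgroups can be recognised as follows.

\begin{lemma}\label{lem:criterion}
Let $Y$ be a bounded below cochain complex of $k(P/N)$-modules whose cohomology is
finite-dimensional and lies in degrees $0,\dots,\ell$. Suppose that $k$ is a
retract of $Y$ in the derived category of $kP$. Suppose also that, for each
elementary abelian $V\le P/N$, the hypercohomology $H^*(V,Y)$ is annihilated by an
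ideal of finite codimension in $H^*(V,k)$. Then $N$ is $\ell$-good.
\end{lemma}

\begin{proof}
The module $H^*(V,Y)$ is finitely generated over $H^*(V,k)$, so it is
finite-dimensional. Hence the minimal injective resolution of $Y$ over $kV$ is
bounded, that is, $Y$ is perfect over $kV$. By Chouinard's theorem that
projectivity is detected on elementary abelian subgroups \cite{chouinard}, $Y$ is
perfect over $k(P/N)$. Over a self-injective algebra, a minimal bounded complex of
projectives has non-zero cohomology at both ends. So $Y$ is isomorphic to a
complex of finitely generated free modules in degrees $0,\dots,\ell$. Take $X$ to
be its dual.
\end{proof}

\begin{prop}\label{prop:central}
Let $P$ be a $p$-group whose elements of order $p$ \textup{(}of order at most $4$
if $p=2$\textup{)} are central, and let $E=\Omega_1(P)$ have rank $e$. Then $E$ is
$e$-good in $P$.
\end{prop}

\begin{proof}
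Let $\xi_1,\dots,\xi_e\in H^2(P/E,\F_p)$ be the components of the class of the
central extension $P\to P/E$. Let $Y$ be the tensor product of the cones of the
maps $\xi_i\colon k[-2]\to k$. Its cohomology lies in degrees $0,\dots,e$. The
$\xi_i$ inflate to zero on $P$, so $k$ is a retract of $Y$ over $kP$. Each
$\xi_i^2$ acts as zero on $Y$.

Let $V\le P/E$ be elementary abelian, and let $\beta$ denote the Bockstein. If $p$
is odd, the restriction of $\xi_i$ to $V$ is $\beta\chi_i$, for some
$\chi_i\in\Hom(V,\F_p)$, plus a sum of products of classes of degree one. These
products are nilpotent and vanish on cyclic subgroups. If $p=2$, the preimage of
$V$ in $P$ is abelian, so the restriction has the form $\beta\chi_i$. No
non-trivial $v\in V$ lifts to an element of order $p$. Hence some $\xi_i$ is
non-zero on $\langle v\rangle$, which means that $\chi_i(v)\ne0$. So the $\chi_i$
span $\Hom(V,\F_p)$, and the $\xi_i^2$ generate an ideal of finite codimension in
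$H^*(V,k)$. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\begin{prop}\label{prop:general}
If $P$ is a $p$-group of $p$-rank $r$, then every $kP$-module has length at most
$p^{6r^2}$.
\end{prop}

\begin{proof}
Let $q=p$ if $p$ is odd, and $q=4$ if $p=2$. Choose $A$ maximal among the abelian
normal subgroups of $P$ of exponent dividing $q$, and put $C=C_P(A)$. By Alperin's
theorem \cite[III.12.1]{huppert}, every element of $C$ of order dividing $q$ lies
in $A$. So Proposition~\ref{prop:central} applies to $C$, and $E=\Omega_1(C)$ is
$r$-good in $C$. Let $X$ be a complex showing this. Since $A$ has at most $r$
generators and order at most $p^{2r}$, we have
$|P:C|\le|\textup{Aut}(A)|\le p^{2r^2}$.

Let $W=\bigotimes_{gC\in P/C}g\otimes X$ be the tensor induced complex
\cite[\S4.1]{benson2}. The retraction is represented by chain maps
$X'\to X\to X''$, where $X'$ and $X''$ are bounded complexes quasi-isomorphic to
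$k$ and the composite is a quasi-isomorphism. Tensor induction is a functor on
chain maps, and it preserves quasi-isomorphisms by the K\"unneth theorem. So $k$
is a retract of $W$ in the derived category of $kP$.

Choose bases of the $X_i$ that are permuted freely by $C/E$. The group $P$
permutes the resulting basis of $W$ up to sign. A $p$-group has no non-trivial
characters in characteristic $p$, so each term of $W$ is a sum of modules
$k{\uparrow}_H^P$, where $H$ is the stabiliser of a basis line. Such an $H$ meets
$C$ in $E$, so $|H|\le p^{2r^2+r}$. For any module $M$, the radical series of
$M{\downarrow}_H$ shows that $M\otimes k{\uparrow}_H^P\cong
M{\downarrow}_H{\uparrow}^P$ has length at most $|H|$. The complex $W$ has at most
$rp^{2r^2}+1$ non-zero terms. Therefore $M$, being a retract of $M\otimes W$, has
length at most $(rp^{2r^2}+1)p^{2r^2+r}\le p^{6r^2}$.
\end{proof}

It remains to treat large primes. We need the following results of P.~Hall
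\cite[III.10.5, 10.7, 10.13]{huppert}. A $p$-group $S$ with $|S:\mho_1(S)|<p^p$ is
regular, and subgroups of regular groups are regular. If $S$ is regular, then
$\Omega_1(S)$ has exponent dividing $p$, every element of $\mho_1(S)$ is a $p$th
power, and $|S:\mho_1(S)|=|\Omega_1(S)|$.

We also need Jennings' theorem \cite[\S3.14]{benson1}, for a group $S$ of exponent
$p$ and order $p^n$. Choose elements $s_1,\dots,s_n$ giving bases of the factors of
the lower central series, with $s_i$ belonging to the $w_i$th factor. Then the
monomials $\prod(s_i-1)^{a_i}$ with $0\le a_i<p$ and $\sum a_iw_i\ge m$ form a
basis of $J(kS)^m$. In particular $t(S)-1=(p-1)\sum w_i$.

\begin{lemma}\label{lem:regular}
Let $P$ be a $p$-group of $p$-rank at most $r$, where $p>2r^4$. Then $P$ is
regular, and $N=\Omega_1(P)$ has order $p^n$ with $n\le r^2$. Moreover
$t(N)-1\le(p-1)n(2r-1)$.
\end{lemma}

\begin{proof}
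Let $S\le P$ have exponent $p$. A maximal abelian normal subgroup of $S$ is
self-centralising and elementary abelian of rank at most $r$. So the quotient by
it embeds in the group of unitriangular $r\times r$ matrices over $\F_p$. It
follows that $|S|\le p^{r(r+1)/2}\le p^{r^2}$ and that $S$ has class at most
$2r-1$.

By induction on the order, a maximal subgroup $P_1$ of $P$ is regular. Hence
\[ |P:\mho_1(P)|\le p\,|P_1:\mho_1(P_1)|=p\,|\Omega_1(P_1)|\le p^{r^2+1}<p^p, \]
and $P$ is regular. Now take $S=N$ and use Jennings' theorem.
\end{proof}

Say that a function $S\to k$ on a finite $p$-group has \emph{weight at most $D$}
if its linear extension vanishes on $J(kS)^{D+1}$. The product, coproduct and
antipode of $kS$ respect the radical filtration. Consequently the weight of a
product of functions is at most the sum of their weights. For the same reason,
weight is not increased by composing with a translation, a homomorphism, or a map
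$S^a\to S^b$ given by words. A function on a quotient group has the same weight as
its inflation.

Let $C_D(S)$ be the complex of cochains of $S$, with coefficients in $k$, that
have weight at most $D$. The homogeneous and inhomogeneous descriptions of a
cochain are related by word maps, so we may use either.

\begin{lemma}\label{lem:lie}
Let $S$ have exponent $p$ and order $p^n$, and let $D<p$. Then $H^j(C_D(S))=0$ for
$j>n$. If $n^2\le D$, the inclusion $C_{n^2}(S)\to C_D(S)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The quotient $C_d(S)/C_{d-1}(S)$ is the part of internal degree $d$ of the cobar
complex of the associated graded algebra of $kS$. By Quillen's theorem
\cite{quillen}, this algebra is the restricted enveloping algebra of a graded Lie
algebra $L$ with a basis in degrees $w_1,\dots,w_n$. In degrees less than $p$ it
coincides with the ordinary enveloping algebra. So for $d<p$ the group
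$H^j(C_d(S)/C_{d-1}(S))$ is the part of internal degree $d$ of the Lie algebra
cohomology $H^j(L,k)$, which is a subquotient of $\Lambda^jL^*$. It therefore
vanishes if $j>n$ or $d>\sum w_i$. Since $\sum w_i\le n^2$, both claims follow.
\end{proof}

\begin{prop}\label{prop:large}
Let $P$ be a regular $p$-group, and let $N=\Omega_1(P)$ have order $p^n$, where
$n\ge1$ and $p>2n^2$. Then $N$ is $n$-good in $P$.
\end{prop}

\begin{proof}
For $N\le H\le P$, let $Y_D^j(H)$ be the space of functions $f\colon H^{j+1}\to k$
that are invariant under diagonal left translation by $N$ and have the following
property: for all $g_0,\dots,g_j\in H$, the function
\[ (u_0,\dots,u_j)\longmapsto f(u_0g_0,\dots,u_jg_j) \]
on $N^{j+1}$ has weight at most $D$. With the homogeneous coboundary $\delta$,
these spaces form a complex $Y_D(H)$, on which $H/N$ acts by diagonal left
translation. The space $Y_D^j(H)$ is a direct sum indexed by $(H/N)^{j+1}$, and
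$H/N$ permutes the summands freely. So it is a free $k(H/N)$-module. We shall
apply Lemma~\ref{lem:criterion} to $Y=Y_{n^2}(P)$.

\smallskip
\emph{Step 1: the cohomology of $Y$.} Restriction $Y_D(H)\to Y_D(N)=C_D(N)$ is a
homotopy equivalence of complexes of vector spaces. Indeed, choose a retraction
$\rho\colon H\to N$ commuting with left translation by $N$. Composition with
$\rho$ gives a right inverse to restriction. It is a homotopy inverse by means of
the usual operator
\[ (\sigma f)(g_0,\dots,g_{j-1})=\sum_i(-1)^i
f(g_0,\dots,g_i,\rho g_i,\dots,\rho g_{j-1}). \]
Both operations preserve the condition on weights, since they involve only
translations and diagonal maps of the variables $u_i$. By Lemma~\ref{lem:lie}, the
cohomology of $Y$ lies in degrees $0,\dots,n$. Moreover the maps
\begin{equation}\label{eq:qis}
Y\longrightarrow Y_{n^2}(H)\longrightarrow Y_{2n^2}(H)
\end{equation}
are quasi-isomorphisms of complexes of $k(H/N)$-modules.

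\smallskip
\emph{Step 2: the retraction.} The constants give a map $k\to Y$. The complex $Y$
is contained in the complex of all functions on the sets $P^{j+1}$, which is a
resolution of $k$ over $kP$. So $k$ is a retract of $Y$ in the derived category of
$kP$.

\smallskip
\emph{Step 3: reduction to a statement on cochains.} Let $V=H/N$ be elementary
abelian, and put $Z_D=Y_D(H)^V$. This is a subcomplex of the homogeneous cochain
complex of $H$. Cup products carry $Z_D\otimes Z_{D'}$ into $Z_{D+D'}$, and $Z_0$
contains the cochains inflated from $V$. The last two complexes in \eqref{eq:qis}
consist of injective $kV$-modules. Hence
\[ H^*(V,Y)=H^*(Z_{n^2})=H^*(Z_{2n^2}), \]
and $H^*(V,k)$ acts by cup product. The classes $(\beta\chi)^n$, for
$\chi\in\Hom(V,\F_p)$, generate an ideal of finite codimension in $H^*(V,k)$. It
is therefore enough to find, for each $\chi$, a cocycle $b$ on $V$ representing
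$\pm\beta\chi$ and a cochain $\eta\in Z_{n^2}$ with $b^n=\delta\eta$. For then, if
$f\in Z_{n^2}$ is a cocycle, $b^nf=\delta(\eta f)$ is a coboundary in $Z_{2n^2}$.

\smallskip
\emph{Step 4: construction of $\eta$.} Regard $\chi$ as a homomorphism on $H$, and
put
\[ \widetilde H=\{(h,c)\in H\times\Z/p^2 : \chi(h)=c \bmod p\},\qquad z=(1,p). \]
Then $z$ is central and $\widetilde H/\langle z\rangle=H$. As $H$ is regular with
$\Omega_1(H)=N$, the group $S=H/\mho_1(H)$ has order $p^n$. Thus
$\widetilde S=\widetilde H/\mho_1(\widetilde H)$ has order at most $p^{n+1}<p^p$,
and $\widetilde H$ is regular. If $(h,c)^p=z$, then $h\in N$, so $p$ divides $c$
and $pc=0$, which is absurd. Hence $z\notin\mho_1(\widetilde H)$. It follows that
$\widetilde S$ is a central extension of $S$ by $\langle z\rangle$, of exponent $p$
and class at most $n$.

Choose the elements in Jennings' theorem for $\widetilde S$ so that $z$ is one of
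them. Let $\phi\colon\widetilde S\to k$ be the coefficient of the basis monomial
$z-1$. It has weight at most $n$. It also satisfies $\phi(zs)=\phi(s)+1$, because
$(z-1)s$ is $z-1$ plus a combination of other monomials. The function
$\phi_0(h,c)=\lfloor c/p\rfloor$ on $\widetilde H$, where $0\le c<p^2$, satisfies
the same identity. Regard $\phi$ and $\phi_0$ as inhomogeneous $1$-cochains. Then:
\begin{itemize}
\item $\delta\phi_0$ is inflated from a cocycle $b$ on $V$ representing
$\pm\beta\chi$;
\item $\delta\phi$ is inflated from a cocycle $\omega\in C_n(S)$;
\item $\phi_0-\phi$ is inflated from a cochain $\kappa$ on $H$, and
$b=\omega+\delta\kappa$ on $H$.
\end{itemize}
The map $u\mapsto(u,0)$ embeds $N$ as a normal subgroup of $\widetilde H$, and
$\phi_0$ is constant on its cosets. So $\kappa\in Z_n$.

The cocycle $\omega^n\in C_{n^2}(S)$ has cohomological degree $2n>n$. By
Lemma~\ref{lem:lie} it is the coboundary of some $\eta_0\in C_{n^2}(S)$. Then
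\[ \eta=\eta_0+\sum_{i=0}^{n-1}b^i\,\kappa\,\omega^{n-1-i} \]
lies in $Z_{n^2}$, and $\delta\eta=\omega^n+(b^n-\omega^n)=b^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality in (1) follows from \eqref{eq:sub} and Lemma~\ref{lem:lower}, and
the case of equality from \eqref{eq:sub} and Lemma~\ref{lem:sharp}. For the other
parts it is enough, by \eqref{eq:sub} and the ghost lemma, to bound the lengths of
all $kP$-modules.

In (2), the subgroup $E=\Omega_1(P)$ is elementary abelian of rank $r$, so
$t(E)-1=r(p-1)$. Propositions~\ref{prop:central} and~\ref{prop:filter} give the
bound $r+r(p-1)=rp$.

In (3), Lemma~\ref{lem:regular} shows that Proposition~\ref{prop:large} applies,
with $n\le r^2$. Proposition~\ref{prop:filter} then gives the bound
\[ n+t(N)-1\le n+(p-1)n(2r-1)\le 2r^3p . \]

Part (4) is Proposition~\ref{prop:general}. The final inequality follows by using
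(3) when $p>2r^4$ and (4) otherwise.
\end{proof}

\section{Conditions equivalent to bounded rank}

The upper bounds were proved by building modules out of permutation modules, with
no assumption on their dimension. This gives the following counterpart of
\cite[Thm.~3.1]{BCCM}.

\begin{thm}
Fix a field $k$ of characteristic $p$. For a class $\mathcal C$ of finite groups,
the following are equivalent.
\begin{enumerate}
\item The groups in $\mathcal C$ have bounded $p$-rank.
\item The numbers $\sgn(kG)$, for $G\in\mathcal C$, are bounded.
\item For some $m$, every composite of $m$ strong ghosts in $\StMod(kG)$ is
trivial for all $G\in\mathcal C$.
\item For some $m$, every $kG$-module has length at most $m$ for all
$G\in\mathcal C$.
\end{enumerate}
\end{thm}

\begin{proof}
A $kG$-module is a retract of a module induced from a Sylow subgroup, and
induction does not increase length. So Proposition~\ref{prop:general} gives
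$(1)\Rightarrow(4)$. The ghost lemma gives $(4)\Rightarrow(3)$, and
$(3)\Rightarrow(2)$ is immediate. Finally, $(2)\Rightarrow(1)$ follows from
Theorem~\ref{thm:main}(1).
\end{proof}

In two of our cases much less than a strong ghost is needed, since the cohomology
of a single subgroup suffices.

\begin{thm}
Let $P$ be a $p$-group as in part \textup{(2)} or \textup{(3)} of
Theorem~\ref{thm:main}, and let $N=\Omega_1(P)$ have order $p^n$. Then any
composite of $n+t(N)-1$ maps in $\StMod(kP)$, each inducing zero on
$\Tate^*(N,-)$, is trivial.
\end{thm}

\begin{proof}
The subgroup $N$ is $n$-good, by Proposition~\ref{prop:central} or
Proposition~\ref{prop:large}. Each of the $n+t(N)-1$ layers in the proof of
Proposition~\ref{prop:filter} is a sum of shifts of $k{\uparrow}_N^P$. The ghost
lemma, applied to this one module, gives the result.
\end{proof}

\end{document}
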